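\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ra}{\rightarrow}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cW{\mathcal W}
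\def\AA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}\def\PP{\mathbb P}

\title{On the uniform rationality of moduli spaces of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Zariski local structure of the moduli space of stable vector bundles of rank $n$ and fixed determinant of degree $d$ on a smooth projective curve. When $d\equiv\pm1 \pmod n$ and $n+1$ is a prime power, we prove that every finite set of points has a neighbourhood isomorphic to an open subset of affine space. This answers Gromov's question on uniform rationality for these spaces, which include all the coprime moduli spaces in ranks $2$, $3$, $4$ and $6$, for every curve and in every characteristic. The proof uses the Brauer class of the stack of bundles of rank $n+1$ and the incompressibility of its Severi--Brauer variety.
\end{abstract}

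\maketitle
\tableofcontents

\section{Introduction}

Fix an infinite field $k$ and a smooth projective geometrically connected curve $C$ over $k$, of genus $g\geq 2$, with a rational point $x$. For $n\geq 2$ and a line bundle $L$ of degree prime to $n$, we write $\cN_{n,L}$ for the moduli space of stable vector bundles of rank $n$ and determinant $L$. It is a smooth projective variety of dimension $N=(n^2-1)(g-1)$. This paper is about the Zariski neighbourhoods of its individual points.

We first recall what is known about its birational type when $k$ is algebraically closed. Following work of Tyurin, Newstead \cite{Newstead} proved that $\cN_{n,L}$ is rational in many cases, including $\deg L\equiv\pm1\pmod n$. Boden and Yokogawa \cite{BY} obtained further cases using parabolic bundles, and King and Schofield \cite{KS} proved rationality for all coprime ranks and degrees. Hoffmann \cite{Hoffmann} later recast their proof in terms of weights of vector bundles on moduli stacks. These arguments parametrise a general stable bundle, and do not say whether a prescribed bundle can be reached.

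A variety is \emph{uniformly rational} if each of its points has a Zariski neighbourhood isomorphic to an open subset of affine space. Gromov \cite[\S3.5]{Gromov} asked whether smooth complete rational varieties have this property. It is preserved by blowing up smooth centres, and Bogomolov and B\"ohning \cite{BB} established it for several classical families, such as smooth intersections of two quadrics. For varieties with torus actions, see \cite{LP}, and for the relation with ellipticity, see \cite{AKZ}. The closest general result is due to Banecki \cite{Banecki}: if $X$ is a smooth rational complex variety, then $X\times\AA^2$ is uniformly rational. This applies to $\cN_{n,L}\times \AA^2$, but not to $\cN_{n,L}$ itself. As far as we know, Gromov's question for $\cN_{n,L}$ has been answered only when $n=g=2$, where the moduli space is an intersection of two quadrics.

Our main result is the following.

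\begin{thm}\label{main}
Suppose that $\deg L\equiv\pm1\pmod n$ and that $n+1$ is a prime power. Then every finite subset of $\cN_{n,L}$ is contained in an open subset which is $k$-isomorphic to an open subset of $\AA^N_k$. In particular, $\cN_{n,L}$ is uniformly rational.
\end{thm}

For $n\in\{2,3,4,6\}$, the number $n+1$ is a prime power and $\pm1$ are the only units modulo $n$.

\begin{cor}\label{lowrank}
If $n\in\{2,3,4,6\}$, then $\cN_{n,L}$ is uniformly rational for every $L$ of degree prime to $n$.
\end{cor}

We do not settle the question for the other coprime pairs. In \S\ref{sec limits} we explain where each hypothesis is used.

The charts are of the kind used in \cite{KS}: we fix a bundle $G$ of rank $n+1$ and determinant $L$, and send a nowhere vanishing section of $G$ to its cokernel. The problem is to show that, as $G$ varies, these charts cover the whole moduli space. This follows from our second result, whose first part holds in every rank.

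\begin{thm}\label{general G}
Assume that $k$ is algebraically closed. Let $E$ be any stable bundle of rank $n$ and degree $n(n+1)(g-1)+1$, and let $G$ be a general bundle of rank $n+1$ with $\det G\simeq\det E$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item We have $\Ext^1(G,E)=0$ and $\dim\Hom(G,E)=1$.
\item If $n+1$ is a prime power, then every non-zero homomorphism $G\ra E$ is surjective.
\end{enumerate}
\end{thm}

The difficulty is that $E$ is arbitrary while $G$ has small rank. Raynaud \cite{Raynaud} constructed semistable bundles all of whose twists by line bundles of a given degree have unexpected cohomology. Such behaviour disappears for test bundles of large rank, but dimension estimates for Quot schemes \cite{PR} give a bound on that rank which is quadratic in $n$. We instead write $G$ as a Hecke modification of a bundle $F$ of integral slope. The generic such $F$ has an associated division algebra of degree $n+1$, which forces natural subspaces in the fibres of $E$ to be independent of auxiliary choices. A first-order deformation argument then gives (i). For (ii), we apply Karpenko's incompressibility theorem \cite{Karpenko} to this algebra.

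Two of these ideas have precedents for quivers. Division algebras are used to control generic ranks in the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, on which the linear bounds of Derksen and Makam \cite{DM} rest. Maps between a fixed and a general representation were studied by Crawley-Boevey \cite{CB}.

The paper is organised as follows. In \S\ref{sec weights}, we recall the theory of weights and prove two results on bilinear maps. We prove Theorem \ref{general G} in \S\ref{sec hom} and deduce Theorem \ref{main} in \S\ref{sec charts}. In \S\ref{sec cons}, we give two consequences and discuss the remaining cases.

\medskip
\noindent\textbf{Notation and conventions.} We put $s:=n+1$. For a vector bundle $F$, we denote by $F_x$ its fibre at $x$, and we write $\chi(F,Q):=\dim\Hom(F,Q)-\dim\Ext^1(F,Q)$. Projective spaces parametrise lines. A property holds for a general bundle if it holds on a dense open substack of the relevant moduli stack. In \S\ref{sec weights} and \S\ref{sec hom}, the field $k$ is algebraically closed.

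\section{Weights on the stack of vector bundles}\label{sec weights}

\subsection{Bundles with fixed determinant}\label{sec stack}

For a line bundle $\Lambda$ on $C$, let $\Bun_{s,\Lambda}$ be the fibre over $[\Lambda]$ of the determinant morphism from the stack of rank $s$ bundles to the Picard scheme. Let $\cF$ be the universal bundle on $C\times\Bun_{s,\Lambda}$. We use the following standard facts (see \cite{Hoffmann}).
\begin{itemize}
\item The stack $\Bun_{s,\Lambda}$ is smooth and irreducible. Its tangent space at $F$ is
\[\Ext^1(F,F)_0:=\ker\big(\tr:\Ext^1(F,F)\ra H^1(\cO_C)\big).\]
\item The stable locus is dense, and it is a $\GG_m$-gerbe over its coarse moduli space.
\item For $m\gg0$, a given bundle $F$ of rank $s$ and determinant $\Lambda$ is an extension
\begin{equation}\label{extension}
0\ra\cO_C(-mx)^{\oplus n}\ra F\ra\Lambda(nmx)\ra0.
\end{equation}
\end{itemize}

Let $K$ be the function field of the coarse moduli space and $\cG\ra\Spec K$ the generic gerbe. A sheaf has \emph{weight} $w$ if each scalar automorphism $t\in \GG_m$ acts on it by $t^w$. For example, $\cF_x$ has weight $1$. Sheaves of weight $0$ on $\cG$ are the same as $K$-vector spaces.

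For the rest of this section, we assume that $s$ divides $\deg\Lambda$. The next lemma is the well-known obstruction to the existence of a Poincar\'e bundle \cite{Ramanan,DN}, and we recall its proof.

\begin{lemma}\label{weights}
The weight of every line bundle on $\cG$ is divisible by $s$. The rank of every vector bundle of weight $\pm1$ on $\cG$ is divisible by $s$.
\end{lemma}

\begin{proof}
Choose a line bundle $M$ with $M^{\otimes s}\simeq\Lambda$, and a quasi-compact open substack containing $M^{\oplus s}$. As this substack is smooth and irreducible, a line bundle on $\cG$ extends to a line bundle on it of the same weight. The automorphism group $\mathrm{GL}_s$ of $M^{\oplus s}$ acts on the fibre by a power of the determinant, so the weight is divisible by $s$. The second claim follows by taking top exterior powers.
\end{proof}

\subsection{Bilinear maps}

For a vector bundle $\cV$ of weight $\pm1$ on $\cG$, the stack $\PP(\cV)$ is a $\GG_m$-gerbe over a Severi--Brauer variety over $K$. Its tautological line bundle $\cO(-1)$ has the same weight as $\cV$.

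\begin{lemma}\label{bilinear}
Let $\cV$, $\cW$ and $\cT$ be vector bundles on $\cG$ of weights $\pm1$, $\mp1$ and $0$ respectively, with $0<\rk\cT<s$. If $\beta:\cV\otimes\cW\ra\cT$ is surjective, then the induced map $\cW\otimes\cO(-1)\ra\cT\otimes\cO$ on $\PP(\cV)$ is generically surjective.
\end{lemma}

\begin{proof}
Let $\cT'\subset\cT\otimes\cO$ be the saturation of the image, and let $j$ be its rank. We can write $\det\cT'\simeq\cO(-a)\otimes\cL$, where $\cL$ is pulled back from $\cG$. There are non-zero maps
\[\textstyle\bigwedge^j\cW\otimes\cO(-j)\ra\det\cT'\ra\bigwedge^j\cT\otimes\cO,\]
and so $0\leq a\leq j<s$. Since $\cT'$ has weight $0$, the weight of $\cL$ is $\mp a$. Lemma \ref{weights} therefore gives $a=0$.

The rational map to the Grassmannian defined by $\cT'$ thus has Pl\"ucker degree zero on a geometric fibre of $\PP(\cV)\ra\cG$, and so it is constant there. Its value is a subspace containing the image of $\beta$. Hence $j=\rk\cT$.
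\end{proof}

\subsection{Incompressibility}

We need the following result, which is valid over any field.

\begin{thm}[Karpenko \cite{Karpenko}; see also {\cite[\S11]{BR}}]\label{karpenko}
If $X$ is the Severi--Brauer variety of a central division algebra of prime power degree, then every rational map $X\dashrightarrow X$ is dominant.
\end{thm}

\begin{cor}\label{dominant}
Suppose that $s$ is a prime power. Let $\cV$ and $\cW$ be vector bundles of rank $s$ on $\cG$, of weights $1$ and $-1$. Then every rational map $\PP(\cW)\dashrightarrow\PP(\cV)$ over $\cG$ is dominant.
\end{cor}

\begin{proof}
By Lemma \ref{weights}, the bundle $\cV$ has no non-zero proper subbundle. Thus $D:=\End(\cV)$ is a central division algebra of degree $s$ over $K$. As $\cV\otimes\cW$ has weight $0$, the Brauer class of $\End(\cW)$ is opposite to that of $D$.

The given map descends to a rational map $\psi:X'\dashrightarrow X$ between the corresponding Severi--Brauer varieties. Let $Z\subset X$ be the closure of its image. The infinite field $K(X)$ splits $D$, so $X'$ becomes a projective space over $K(X)$ and has a $K(X)$-point in the domain of $\psi$. The image of this point defines a rational map $X\dashrightarrow Z\subset X$. By Theorem \ref{karpenko}, we have $Z=X$.
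\end{proof}

\section{Homomorphisms from a general vector bundle}\label{sec hom}

In this section, $E$ is a stable bundle of rank $n$, degree $d=ns(g-1)+1$ and determinant $L$. If $F$ has rank $s$ and degree $d-1$, then Riemann--Roch gives
\[\chi(F,Q)=s\big(\deg Q-s(g-1)\rk Q\big)\]
for every coherent sheaf $Q$. Since $E$ is stable of slope greater than $s(g-1)$, we obtain
\begin{equation}\label{chi}
\chi(F,E)=s\quad\text{and}\quad\chi(F,Q)>0\ \text{ for every non-zero quotient bundle $Q$ of $E$.}
\end{equation}
If $G$ has rank $s$ and degree $d$, then $\chi(G,E)=s-n=1$.

\subsection{The evaluation map}

Let $\Lambda$ be any line bundle. For $F$ in $\Bun_{s,\Lambda}$, let $I\subset E$ be the image of the evaluation map $\Hom(F,E)\otimes F\ra E$, and put $Q:=E/I$. The sheaf $Q$ may have torsion.

By Grauert's theorem and generic flatness, there is a dense open substack $\cU\subset\Bun_{s,\Lambda}$ with the following two properties. First, the spaces $\Hom(F,E)$ form a vector bundle $\cH$ of weight $-1$ on $\cU$, whose formation commutes with base change. Second, the cokernel of $\cH\otimes\cF\ra E$ on $C\times\cU$ is flat over $\cU$. The image $\cI$ of this map is then a vector bundle of weight $0$, and its restriction to $C\times\{F\}$ is $I$.

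We now state the two results needed for Theorem \ref{general G}. They are proved in \S\ref{sec proofs}.

\begin{lemma}\label{deformation}
Let $F\in\cU(k)$, and let $u:F\ra I$ be generically surjective. Then the composition map $u^*:\Hom(I,Q)\ra\Hom(F,Q)$ is surjective, and the connecting map $\delta:\Hom(F,Q)\ra\Ext^1(F,I)$ is bijective.
\end{lemma}

\begin{prop}\label{integral slope}
For a general bundle $F$ of rank $s$ and determinant $L(-x)$, we have $\Ext^1(F,E)=0$, and the evaluation map $\Hom(F,E)\otimes F\ra E$ is surjective.
\end{prop}

\subsection{Hecke modifications}

\begin{proof}[Proof of Theorem \ref{general G}]
The conditions on $G$ are open and $\Bun_{s,L}$ is irreducible, so it is enough to find one bundle satisfying them.

Let $F$ have rank $s$ and determinant $L(-x)$, and let $0\neq w\in F_x$. Let $G=G(F,w)\subset F(x)$ be the sheaf of sections whose polar part at $x$ is a multiple of $w$. Then $\det G\simeq L$ and
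\begin{equation}\label{hecke}
\Hom(G,E)=\{u\in\Hom(F,E): u_x(w)=0\}.
\end{equation}
Since $s$ divides $\deg L(-x)$, the results of \S\ref{sec weights} apply to the generic gerbe $\cG$ of $\Bun_{s,L(-x)}$. By Proposition \ref{integral slope} and \eqref{chi}, the bundle $\cH$ has rank $s$, and on $\cG$ we have a surjection
\[\beta:\cF_x\otimes\cH\ra E_x\otimes\cO\]
onto a bundle of weight $0$ and rank $n<s$.

We apply Lemma \ref{bilinear} with $\cV=\cF_x$. For general $(F,w)$, it shows that the map $\Hom(F,E)\ra E_x$ given by $u\mapsto u_x(w)$ is surjective. By \eqref{hecke}, we get $\dim\Hom(G,E)=1=\chi(G,E)$. This proves (i).

We next apply Lemma \ref{bilinear} with $\cV=\cH$. For general $(F,u)$, it shows that $u_x:F_x\ra E_x$ is surjective, so that its kernel is a line. We obtain a rational map over $\cG$
\begin{equation}\label{psi}
\psi:\PP(\cH)\dashrightarrow\PP(\cF_x),\qquad u\mapsto\ker u_x.
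\end{equation}
Suppose that $s$ is a prime power. Then $\psi$ is dominant by Corollary \ref{dominant}. Hence, for general $(F,w)$, there is some $u\in\Hom(F,E)$ with $u_x$ surjective and $u_x(w)=0$. By \eqref{hecke}, it extends to a generator of $\Hom(G,E)$, and this generator has generic rank $n$.

By openness, for a general $G$ in $\Bun_{s,L}$ the generator $u$ of $\Hom(G,E)$ has image $I$ of rank $n$ and cokernel $Q$ of some finite length $\ell$. Lemma \ref{deformation}, now with $\Lambda=L$, gives
\[n\ell=\dim\Hom(I,Q)\geq\dim\Hom(G,Q)=(n+1)\ell.\]
Thus $\ell=0$, which proves (ii).
\end{proof}

\subsection{First-order deformations and bundles of integral slope}\label{sec proofs}

\begin{proof}[Proof of Lemma \ref{deformation}]
By the definition of $I$, we have $\Hom(F,I)=\Hom(F,E)$, so $\delta$ is injective. It therefore suffices to show that $\delta\circ u^*$ is surjective.

We first claim that $u_*:\Ext^1(F,F)_0\ra\Ext^1(F,I)$ is surjective. The sheaf map $\sHom(F,F)\ra\sHom(F,I)$ has torsion cokernel, so it induces a surjection on $H^1$. The kernel of this surjection contains the image of $\Ext^1(F,\ker u)$. As $\rk I<s$, the sheaf $\ker u$ is a non-zero subbundle of $F$. The trace $\sHom(F,\ker u)\ra\cO_C$ is thus surjective, and hence so is the induced map on $H^1$. We can therefore make any class in $\Ext^1(F,F)$ traceless without changing its image under $u_*$. This proves the claim.

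It remains to show that $u_*\kappa$ lies in the image of $\delta\circ u^*$ for every $\kappa\in\Ext^1(F,F)_0$. Cover $C$ by two affine open sets $C_1$ and $C_2$, and represent $\kappa$ by an endomorphism $\kappa_{12}$ of $F$ on $C_1\cap C_2$. Gluing by $1+\epsilon\kappa_{12}$ gives a deformation $F_\epsilon$ over $k[\epsilon]/(\epsilon^2)$, which is a point of $\cU$.

Since $\cH$ commutes with base change, $u$ extends to a homomorphism $u_\epsilon:F_\epsilon\ra E[\epsilon]$. On $C_i$ we write $u_\epsilon=u+\epsilon v_i$ with $v_i:F|_{C_i}\ra E|_{C_i}$. The gluing condition is
\[v_1-v_2=u\circ\kappa_{12}.\]
The image of $u_\epsilon$ lies in the pullback $I_\epsilon$ of $\cI$, and $E[\epsilon]/I_\epsilon$ is flat over $k[\epsilon]/(\epsilon^2)$. Let $\pi:E\ra Q$ be the projection. By the description of the tangent space of the Quot scheme, there is a homomorphism $t:I\ra Q$ such that
\[I_\epsilon=\{e+\epsilon e' : e\in I,\ \pi(e')=t(e)\}.\]
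It follows that $\pi\circ v_i=t\circ u$. The $v_i$ are thus local lifts of $t\circ u$, and so
\[\delta(t\circ u)=[v_1-v_2]=u_*\kappa.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral slope}]
By \eqref{chi}, the bundle $\cH$ is non-zero, so $0<\rk\cI<s$. Apply Lemma \ref{bilinear} to the surjection $\cH\otimes\cF_x\ra\cI_x$ on the generic gerbe. It shows that, for general $F$ and general $u\in\Hom(F,E)$, the map $u_x:F_x\ra I_x$ is surjective. We call $u$ \emph{regular} if it has this property. A regular $u$ is generically surjective onto $I$, and the fibre of $\ker u$ at $x$ is the non-zero space $\ker(u_x:F_x\ra I_x)$.

The linear span of these spaces, as $u$ runs over the regular homomorphisms, defines a non-zero subbundle of $\cF_x$ on the generic gerbe. By Lemma \ref{weights}, it is all of $\cF_x$. Consequently, for general $F$, the kernels of the regular homomorphisms generate a subsheaf of $F$ of rank $s$.

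Let $\varphi\in\Hom(F,Q)$. By Lemma \ref{deformation}, it factors through \emph{every} regular $u$. It therefore vanishes on a subsheaf of rank $s$, and so takes values in the torsion subsheaf $Q_0$ of $Q$. Since $\Ext^1(F,Q_0)=0$, we deduce that $\Hom(F,Q/Q_0)=0$. By \eqref{chi}, this forces $Q=Q_0$.

Hence $I$ has rank $n$ and $Q$ has some finite length $\ell$. The surjectivity of $u^*$ gives $n\ell\geq s\ell$, so $Q=0$ and $I=E$. Finally, the bijectivity of $\delta$ gives $\Ext^1(F,E)\simeq\Hom(F,Q)=0$.
\end{proof}

\section{Charts on the moduli space}\label{sec charts}

We return to an arbitrary infinite field $k$.

\begin{proof}[Proof of Theorem \ref{main}]
Dualising and tensoring with powers of $\cO_C(x)$ induce isomorphisms of moduli spaces over $k$. We may thus assume that $\deg L=ns(g-1)+1$. As open sets are stable under generisation, we may also assume that the given finite set $S$ consists of closed points. Let $E_1,\dots,E_r$ be the corresponding stable bundles over $\bar k$.

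\emph{Choice of $G$.} By Theorem \ref{general G}, there is a stable bundle $G$ over $\bar k$ of rank $s$ and determinant $L$ such that, for each $i$, we have $\Ext^1(G,E_i)=0$ and the generator of $\Hom(G,E_i)$ is surjective. Write $G$ as an extension of the form \eqref{extension}. The extension classes whose middle term has all these properties form a non-empty open subset of
\[\Ext^1\big(L(nmx),\cO_C(-mx)^{\oplus n}\big)\otimes_k\bar k.\]
Since $k$ is infinite, this subset contains a $k$-rational class. We may therefore assume that $G$ is defined over $k$.

The bundle $G$ is stable of slope $n(g-1)+1/s>2g-2$. Hence $H^1(G)=0$ and
\[\dim H^0(G)=ns(g-1)+1-s(g-1)=N+1.\]

\emph{The two open sets.} Let $W\subset\cN_{n,L}$ be the open subset of bundles $E$ such that $\Ext^1(G,E)=0$ and the generator of $\Hom(G,E)$ is surjective. It contains $S$. Let $V\subset\PP(H^0(G))\simeq\PP^N_k$ be the open subset of nowhere vanishing sections $\sigma$ such that $E_\sigma:=G/\sigma\cO_C$ is stable and $\Ext^1(G,E_\sigma)=0$. The bundles $E_\sigma$ form a family of determinant $L$ over $V$, which defines a morphism $a:V\ra W$.

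To construct the inverse, let $\cE$ be a Poincar\'e bundle on $C\times W$; it exists because $n$ and $\deg L$ are coprime. The spaces $\Hom(G,E)$ form a line bundle $\cA$ on $W$, and the evaluation map $G\boxtimes\cA\ra\cE$ is surjective. Its kernel is a line bundle, whose restriction to each fibre $C\times\{E\}$ is $\det G\otimes\det E^{-1}\simeq\cO_C$. Since $W$ is smooth, the seesaw theorem shows that this kernel is pulled back from $W$. Twisting by $\cA^{-1}$ and pushing forward to $W$, we obtain a line subbundle of $H^0(G)\otimes\cO_W$, and thus a morphism $b:W\ra V$.

For $E$ in $W$, the surjection $G\ra E$ is unique up to a scalar. Hence $a$ and $b$ are mutually inverse on geometric points. As $V$ and $W$ are smooth varieties, they are mutually inverse isomorphisms. Finally, since $k$ is infinite, some $k$-rational hyperplane in $\PP^N_k$ avoids $b(S)$. Removing it from $V$ gives the required neighbourhood of $S$.
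\end{proof}

\section{Consequences and the remaining cases}\label{sec cons}

\subsection{Birational automorphisms and linear spaces on quadrics}

Although Theorem \ref{main} is a local statement, it yields many birational automorphisms.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, let $(E_1,\dots,E_r)$ and $(E_1',\dots,E_r')$ be two tuples of distinct $k$-points of $\cN_{n,L}$. Then there is a birational automorphism of $\cN_{n,L}$ which, for each $i$, is a local isomorphism at $E_i$ and sends $E_i$ to $E_i'$.
\end{cor}

\begin{proof}
Identify a neighbourhood of all these points with an open subset of $\AA^N_k$. As $N\geq2$ and $k$ is infinite, the automorphism group of $\AA^N_k$ acts $r$-transitively on $k$-points.
\end{proof}

In rank two, we obtain an extension of the odd-dimensional case of the result of Bogomolov and B\"ohning on intersections of two quadrics.

\begin{cor}
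For $g\geq2$, the variety of $(g-2)$-dimensional linear subspaces of a smooth complete intersection of two quadrics in $\PP^{2g+1}_{\CC}$ is uniformly rational.
\end{cor}

\begin{proof}
By the theorem of Desale and Ramanan \cite{DR}, this variety is isomorphic to $\cN_{2,L}$, where $L$ has odd degree on the associated hyperelliptic curve of genus $g$. Corollary \ref{lowrank} applies.
\end{proof}

\subsection{The role of the hypotheses}\label{sec limits}

\begin{rmk}
The assumption that $n+1$ is a prime power is used only to show that the map $\psi$ in \eqref{psi} is dominant. Theorem \ref{karpenko} fails when the degree has two distinct prime factors \cite{CKM}. We do not know whether this particular map is dominant in those cases. If it is for all $E$, then the rest of the proof of Theorem \ref{main} applies unchanged.
\end{rmk}

For an arbitrary degree prime to $n$, the construction of \cite{KS} starts from a bundle $G$ with $n<\rk G<2n$ and $\chi(G,E)=1$. The direct analogue of Theorem \ref{general G} for such $G$ is false, as the next example shows. In particular, the passage to the dual bundle in \S\ref{sec charts} is necessary.

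\begin{ex}
Let $k$ be algebraically closed and $g\geq3$. Choose an extension
\[0\ra\cO_C(-x)\ra E\ra\cO_C^{\oplus3}\ra0\]
given by three linearly independent classes in $H^1(\cO_C(-x))$. A non-zero subsheaf of $E$ of non-negative degree would map isomorphically onto a direct summand of $\cO_C^{\oplus3}$, contradicting independence. Thus $E$ is stable, of rank $4$ and degree $-1$.

Let $G$ have rank $7$ with $\chi(G,E)=1$. From $\chi(G,E)=4\chi(G,\cO_C)-7$, we get $\chi(G,\cO_C)=2$. If $\Ext^1(G,E)=0$, then $\Ext^1(G,\cO_C)=0$ and so $\dim\Hom(G,\cO_C)=2$. In that case no homomorphism $G\ra\cO_C^{\oplus3}$ is surjective, and hence no homomorphism $G\ra E$ is surjective.
\end{ex}

\end{document}
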